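\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\p}{\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\begin{document}
\title{Anti--self--dual null--K\"ahler metrics with three symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify, near generic points, the anti--self--dual null--K\"ahler four--manifolds with at least three conformal Killing vectors. Nothing is assumed about the symmetry algebra, its orbits, or its action on the null--K\"ahler structure. Up to a conformal factor, such a metric either is hyper--K\"ahler with a tri--holomorphic Killing vector, or belongs to one of six families.

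Simple algebras lead to Painlev\'e I and II, and also to metrics with null orbits which are missing from the earlier $SL(2)$ classification. Solvable algebras lead to the hypergeometric equation and its confluent forms.
\end{abstract}
\maketitle

\section{Introduction}
A null--K\"ahler structure on a four--manifold $\X$ is a metric $g$ of signature $(2,2)$ with a parallel, skew--adjoint endomorphism $N$ of $T\X$ which has rank two and squares to zero. We orient $\X$ so that the two--form $g(N\cdot,\cdot)$ is self--dual, and call the structure anti--self--dual (ASD) if the self--dual Weyl tensor $C_+$ vanishes. These metrics are governed by an integrable fourth order PDE \cite{D02}. Locally they include all ASD Ricci--flat metrics of signature $(2,2)$, which we shall call hyper--K\"ahler.

Dunajski \cite[Theorem 1.2]{D22} considered the solutions on which $SL(2)$ acts by isometries which preserve $N$ and have three--dimensional orbits. Setting aside the conformally Ricci--flat metrics, he reduced them to Painlev\'e I, Painlev\'e II, or an elementary equation. The Painlev\'e I metric was studied further in \cite{DM}, and a class with one particular solvable group had been reduced to the Airy equation in \cite{CD}. These results belong to the general correspondence between cohomogeneity--one ASD conformal structures and isomonodromy \cite{MMW, Hitchin, Maszczyk, Calderbank}. Calderbank \cite{Calderbank} develops this correspondence for any group with non--null orbits, and describes null reductions as a largely open project.

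We shall allow any symmetry algebra of dimension at least three. It may act conformally, it need not preserve $N$, and its orbits may be null and of any dimension.

To state the result, let $(U_1,U_2,V_1,V_2)$ be a frame with dual frame $(u^1,u^2,v^1,v^2)$, and set
\begin{equation}\label{frame}
g=u^1\odot v^2-u^2\odot v^1,\qquad N=u^1\otimes V_1+u^2\otimes V_2,\qquad E_i=U_i+\lambda V_i .
\end{equation}
Thus a pair $E_1,E_2$, linear in a parameter $\lambda$, specifies a metric. Let $\g$ be a real three--dimensional Lie algebra, viewed as the left--invariant vector fields on a group $G$. A \emph{character} is a linear form on $\g$ which vanishes on $[\g,\g]$. For a character $\rho$ put
\[
\g_\rho=\{Z\in\g:\ [Y,Z]=\rho(Y)Z\ \mbox{for all}\ Y\in\g\}.
\]
If $\g$ is simple, then $\ip{\,}{}$ denotes half of the Killing form. In the list below $P,Q,R$ are $\g$--valued functions of $t$, while $P_0,Q_0,R_0\in\g$ and $\epsilon\in\R$ are constants, $\delta$ and $\rho$ are characters, and $\gamma(t)$ is an arbitrary curve in $\g_\rho\cap\ker\delta$.

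After some preparation in \S\ref{sec_alg}--\S\ref{sec_two}, we prove the main result in \S\ref{sec_coh}.

\begin{theo}\label{theorem1}
Let $(\X,g,N)$ be a connected smooth ASD null--K\"ahler four--manifold with at least three linearly independent conformal Killing vectors. Then, near each point of a dense open subset, $g$ is conformal to one of the following.
\begin{enumerate}
\item[(0)] A hyper--K\"ahler metric with a tri--holomorphic Killing vector.
\item[(I)] $E_1=Q+\lambda\p_t$, $E_2=R-h\p_t+\lambda P$, where $h(t)\neq0$, $\epsilon\,\delta(P)=0$ and
\begin{equation}\label{sysI}
\begin{aligned}
\dot P&=0,&\qquad \dot R&=[P,Q]+\delta(Q)P+\tfrac13\delta(P)Q,\\
\dot h&=\tfrac12\delta(R),& \dot Q&=h^{-1}[R,Q]+\epsilon P.
\end{aligned}
\end{equation}
\item[(II)] $E_1=Q+\lambda\p_t$, $E_2=R+\lambda P_0$, where $\delta(P_0)=\delta(R_0)=0$,
\[
Q=Q_0+\eta(t)P_0,\qquad R=R_0+t[P_0,Q_0]+\xi(t)P_0,
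\]
and the functions $\xi,\eta$ solve the linear system
\begin{equation}\label{sysII}
2[R,Q]\equiv(\delta(Q_0)-\dot\xi)R\pmod{P_0}.
\end{equation}
\item[(III)] $E_1=\dot\gamma+\lambda\p_t$, $E_2=R_0+(\rho+\frac13\delta)(P_0)\,\gamma+\lambda P_0$, where $(2\rho+\delta)(R_0)=0$.
\item[(IV)] $E_1=R_0+\epsilon\gamma+\lambda\big(P_0+(\rho-\delta)(R_0)\,\gamma\big)$, $E_2=\p_t+\lambda\dot\gamma$, where $(2\rho-\delta)(P_0)=0$.
\item[(V)] $(dz^2-t\,dz^1)\odot dx+(3x-H(t))\,dt\odot dz^1$, where $H$ is arbitrary.
\item[(VI)] The hyper--K\"ahler metric $\det M\,\big(dt^2-\ip{M^{-1}\sigma}{M^{-1}\sigma}\big)$, where $\sigma$ is the Maurer--Cartan form of $SL(2,\R)$, and $M(t)$ is a self--adjoint endomorphism of $\mathfrak{sl}(2,\R)$ which solves the Darboux--Halphen system
\begin{equation}\label{DH}
\dot M=\tr(\adj M)-2\adj M,\qquad \adj M=(\det M)M^{-1}.
\end{equation}
\end{enumerate}
Conversely, each of (I)--(VI), where non--degenerate, is locally conformal to an ASD null--K\"ahler metric and has three independent conformal Killing vectors.
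\end{theo}

Conformal factors may have either sign, and a Killing vector is tri--holomorphic if it preserves every parallel self--dual two--form. Class (0) is classical. It is given by the Gibbons--Hawking ansatz \cite{GH} if the Killing vector is non--null; for null Killing vectors see \cite{FP, DW}. We do not determine which of its members have two further symmetries, and we do not claim that the families are disjoint. Family (VI) is the neutral version of the metrics of \cite{GP, AH}.

In \S\ref{sec_int} we integrate (\ref{sysI}) and (\ref{sysII}).

\begin{theo}\label{theorem2}
The system (\ref{sysII}) is solvable by quadratures. The system (\ref{sysI}) reduces, up to quadratures, to the following equations.
\begin{enumerate}
\item If $\g$ is solvable: to at most two linear equations, each of which is hypergeometric, confluent hypergeometric or elementary. The equations of Gauss, Kummer, Bessel, Hermite and Airy all occur.
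\item If $\g$ is simple and $\epsilon\ne0$: to Painlev\'e II if $\ip PP\ne0$, to Painlev\'e I if $\ip PP=0\neq\ip PR$, and to an elementary equation otherwise.
\item If $\g$ is simple and $\epsilon=0$: to the equation for a (possibly degenerate) elliptic function.
\end{enumerate}
\end{theo}

Part (2) is the real version of the reduction in \cite{D22}. For isometric actions of simple groups we obtain the metric itself, and the exceptional case is Ricci--flat rather than conformally Ricci--flat.

\begin{theo}\label{theorem3}
Let $SL(2,\R)$ or $SU(2)$ act isometrically, with three--dimensional orbits, on an ASD null--K\"ahler four--manifold. Near each point of a dense open subset, the metric is either Ricci--flat or a constant multiple of
\begin{equation}\label{isometric}
\ip{P}{[R,Q]}\,(u^1\odot v^2-u^2\odot v^1),
\end{equation}
where the frame is given either by (I) with $\delta=0$ and $h=\epsilon=1$, or by
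\begin{equation}\label{nullsimple}
\begin{gathered}
E_1=Q+\lambda\p_t,\qquad E_2=R+\lambda P,\qquad Q=[P,R],\\
\dot P=0,\qquad \dot R=\ip PP R-3\ip PR P.
\end{gathered}
\end{equation}
All these metrics are ASD and null--K\"ahler. The Painlev\'e metrics are nowhere conformally Ricci--flat. The metrics (\ref{nullsimple}) have null orbits, and are conformally Ricci--flat on some open set if and only if $\ip PR=0$.
\end{theo}

The proof in \cite{D22} uses a tetrad for which the orbits are non--null. The example in \S\ref{example} shows that this has to be added to the hypotheses of \cite[Theorem 1.2]{D22}.

It is enough to prove that every open set contains a smaller one on which the conclusions hold. We shall therefore shrink $\X$ without comment, and assume that each function we meet vanishes either identically or nowhere. A conformal Killing vector is determined by its two--jet at a point, so linear independence survives the shrinking.

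\section{Algebraic preliminaries}\label{sec_alg}
A real Lie algebra of finite dimension at least three has a three--dimensional subalgebra. Indeed, a solvable algebra has subalgebras of every smaller dimension, and a non--zero Levi factor contains $\mathfrak{sl}(2,\R)$ or $\mathfrak{su}(2)$. From now on $\dim\g=3$, so $\g$ is either simple or solvable.

If $\g$ is simple, then it has no non--zero characters and no two--dimensional abelian subalgebras. The usual identities for the vector product take the form
\begin{equation}\label{cross}
\begin{gathered}
{}[X,[Y,Z]]=\ip XY Z-\ip XZ Y,\qquad \ip{X}{[Y,Z]}^2=-\det\mathrm{Gram}(X,Y,Z),\\
[TY,Z]+[Y,TZ]=(\tr T-T^*)[Y,Z],\qquad T\in\mathrm{End}(\g).
\end{gathered}
\end{equation}
If $\g$ is solvable, then it has a two--dimensional abelian ideal $\ab\supset[\g,\g]$.

\begin{lemma}\label{weights}
Let $\g$ be solvable, and let $Y(t)$ and $Z(t)\neq0$ be curves in $\g$ such that $[Y,Z]$ is a non--zero multiple of $Z$. Then every character vanishes on $Z$, and $Z\in\g_\rho$ for a character $\rho$ which does not depend on $t$.
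\end{lemma}
\begin{proof}
We have $Z\in[\g,\g]\subset\ab$, and hence $Y\notin\ab$. So $\g=\R Y\oplus\ab$ preserves the line $\R Z$, and acts on it by a character $\rho$. Only finitely many characters have $\g_\rho\ne0$, so $\rho$ is constant by continuity.
\end{proof}

For a character $\tau$ we let $\phi_\tau$ be the local homomorphism $G\to\R$ with $Y(\phi_\tau)=\tau(Y)$.

\section{Lax forms}\label{sec_lax}
Given a frame (\ref{frame}), the coefficients of the polynomial
\[
\Sigma=(v^1-\lambda u^1)\wedge(v^2-\lambda u^2)
\]
form a basis of $\Lambda^2_+$. The leading coefficient $\Omega=u^1\wedge u^2$ is a constant multiple of $g(N\cdot,\cdot)$. The planes spanned by $E_1,E_2$, together with $\D=\ker N$ at $\lambda=\infty$, are the $\alpha$--planes. The other totally null planes are the $\beta$--planes. We regard $\X\times\R$ as the bundle of $\alpha$--planes with the section $\D$ removed.

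\begin{defi}
A Lax form is a closed three--form on $\X\times\R$ of the form
\[
\nu=l_2\hook l_1\hook(d\lambda\wedge\mu),\qquad l_i=E_i+f_i\p_\lambda,
\]
where $\mu$ is a volume form on $\X$ and $f_1,f_2$ are polynomials in $\lambda$ of degree at most two.
\end{defi}

This is a frame version of the twistor volume form with a fourth order pole from \cite{D02}; in Pleba\'nski coordinates it is used in \cite{BDM}. If divergences are taken with respect to $d\lambda\wedge\mu$, then $d\nu=0$ is equivalent to
\begin{equation}\label{lax}
[l_1,l_2]+(\dv l_1)\,l_2-(\dv l_2)\,l_1=0.
\end{equation}
The left hand side is always divergence--free. So, once its components along $\X$ vanish, its $\p_\lambda$ component is independent of $\lambda$, and need only be computed at $\lambda=0$.

The definition is preserved by $GL(2)$ transformations of $(l_1,l_2)$, with $\mu$ divided by the determinant, and by affine transformations of $\lambda$. In both cases the coefficients are functions on $\X$. Put $\Delta=\mu(U_1,U_2,V_1,V_2)$. The metric $\Delta g$ is unchanged by the $GL(2)$ transformations and by shifts of $\lambda$.

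\begin{prop}\label{prop_lax}
\begin{enumerate}
\item In any frame (\ref{frame}), an ASD null--K\"ahler structure has a Lax form with $\Delta=1$ and $\deg f_i\le1$.
\item If a Lax form has $\deg f_i\leq1$, then $(\Delta g,N)$ is ASD and null--K\"ahler. If $f_i=0$, then it is hyper--K\"ahler.
\item Every Lax form has $\deg f_i\le1$ after a local rescaling of $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Rescale $l_1$ so that $\Delta=1$. Then $\nu=(d\lambda+A+\lambda B)\wedge\Sigma$, where the one--forms $A,B$ on $\X$ are defined by $(A+\lambda B)(E_i)=-f_i$ and $B(U_i)=0$. The conditions $\deg f_i\le1$, $B=0$ and $B\wedge\Omega=0$ are equivalent. The coefficient of $\lambda^2d\lambda$ in $d\nu=0$ gives $d\Omega=3B\wedge\Omega$. So $\D$ is integrable, and $\alpha^{-3}\Omega$ is closed for some function $\alpha\ne0$. Replacing $\lambda$ by $\alpha\lambda$ replaces $\Omega$ by $\alpha^{-3}\Omega$, which proves (3).

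If $B=0$, then $d\nu=0$ is equivalent to the following equations on $\X$:
\begin{equation}\label{structure}
d\Sigma=A\wedge\p_\lambda\Sigma,\qquad dA\wedge\Sigma=0.
\end{equation}
We use two standard facts \cite{Plebanski, AHS}. The Levi--Civita connection is the only metric connection on $\Lambda^2_+$ whose skew--symmetrisation is $d$. The self--dual part of its curvature is $C_++S/12$, where $S$ is the scalar curvature, and the anti--self--dual part is the trace--free Ricci tensor.

The metric connections with $\nabla\Omega=0$ are those of the form $\nabla\Sigma=A\otimes\p_\lambda\Sigma$, and their curvature is $dA\otimes\p_\lambda$. Thus the first equation in (\ref{structure}) holds for some $A$ if and only if $N$ is parallel. In that case $S=0$ \cite{D02}, and the second equation is equivalent to $C_+=0$. If $dA=0$, then the metric is Ricci--flat.
\end{proof}

An \emph{affine twistor function} is a function $w=w_0+\lambda w_1$, with $w_0,w_1$ functions on $\X$, such that $l_1w=l_2w=0$. If $w_1=0$ then $w$ is constant. If $w_1\ne0$, then taking $w$ as the new $\lambda$ gives $f_i=0$, so the conformal class contains a hyper--K\"ahler metric.

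\begin{lemma}\label{compare}
If two Lax forms have the same $\alpha$--planes, then $\tilde\nu=\pm w^{-4}\nu$, where $w$ is an affine twistor function.
\end{lemma}
\begin{proof}
Integrability requires $[E_1,E_2]+f_1V_2-f_2V_1$ to lie in the span of $E_1,E_2$, and this determines $f_1,f_2$. So $\nu$ and $\tilde\nu$ have the same kernel, and are proportional. The coordinate $\tilde\lambda$ is a M\"obius function of $\lambda$; let $w$ be its denominator. Then $w^4\,\p_\lambda\hook\tilde\nu$ is a quadratic polynomial in $\lambda$ which is proportional to $\Sigma$ for each $\lambda$. The coefficients of $\Sigma$ are independent, so the factor does not depend on $\lambda$, and up to sign it can be absorbed into $w$. Both forms are closed, so $dw\wedge\nu=0$.
\end{proof}

Conformal Killing vectors lift to the bundle of $\alpha$--planes. We say that an algebra $\g$ of such vectors \emph{rescales} $\nu$ if it preserves $\D$, and $\mathcal L_K\nu=\chi(K)\nu$ for a character $\chi$.

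\begin{lemma}\label{rescale}
\begin{enumerate}
\item If no open set is conformally Ricci--flat, then $\g$ rescales $\nu$.
\item Suppose that $\g$ rescales $\nu$, and that a two--dimensional subspace of $\g$ annihilates a non--constant affine twistor function. Then $g$ is conformal to a metric of class (0).
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{compare} to the pull--back of $\nu$ by the flow of $K\in\g$. The function $w$ must be constant, so the flow preserves $\lambda=\infty$ and multiplies $\nu$ by constants. In (2) there is $K\ne0$ with $K(w)=\chi(K)=0$. In the coordinate $w$ we have $\nu=dw\wedge\Sigma$, so $K$ preserves the three parallel coefficients of $\Sigma$, and hence the hyper--K\"ahler metric.
\end{proof}

\section{Two--dimensional orbits}\label{sec_two}
If $K$ and $FK$ are conformal Killing vectors, then $dF\odot K^\flat$ is a multiple of $g$, and so vanishes. Hence the generic orbits of $\g$ have dimension two or three.

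\begin{lemma}\label{lemma_two}
If $\g$ has two--dimensional orbits and $C_+=0\neq C_-$, then the orbits are tangent to $\beta$--planes, and $[Y,Z]=\tau(Y)Z-\tau(Z)Y$ for some $\tau\in\g^*$. In particular $\g$ is solvable.
\end{lemma}
\begin{proof}
Take a basis with $K_3=F_1K_1+F_2K_2$. Then
\[
dF_1\odot K_1^\flat+dF_2\odot K_2^\flat=s\,g
\]
for a function $s$. If $s\ne0$, then the four one--forms on the left are independent and the orbits are totally null. If $s=0$, then $dF_1=bK_2^\flat$ and $dF_2=-bK_1^\flat$ with $b\neq0$, so every constant combination of $K_1,K_2$ is hypersurface--orthogonal. If one of these were non--null, then $g$ would be conformal to the product of a line and a three--manifold. Reflections of the line reverse the orientation, so $C_+=0$ would give $C_-=0$. Thus in both cases the orbits are totally null and $dF_1\wedge dF_2\ne0$.

The distribution of $\beta$--planes containing a null conformal Killing vector is invariant under its flow, and so is integrable. If the orbits were tangent to $\alpha$--planes, then every $\beta$--plane would contain a non--zero value of some $K\in\g$. Every $\beta$--plane would then be tangent to a totally null surface, which again gives $C_-=0$. So the orbits are tangent to $\beta$--planes.

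Let $\Pi$ be the tangent plane to the orbit at $x$. The isotropy algebra at $x$ is spanned by $Y=K_3-F_1(x)K_1-F_2(x)K_2$, and it acts trivially on $T_x\X/\Pi$. The $\alpha$--planes at $x$ correspond bijectively to lines in $T_x\X/\Pi$ by projection, and to lines in $\Pi$ by intersection. Hence $Y$ preserves every line in $\Pi\cong\g/\R Y$, that is $[Y,Z]\wedge Y\wedge Z=0$ for all $Z$. Since $dF_1\wedge dF_2\ne0$, this holds for an open set of $Y$, and so identically. Viewed as a bilinear form on $\Lambda^2\g\cong\g^*$, the bracket is therefore skew, which is the stated formula.
\end{proof}

\begin{prop}\label{prop_two}
If $\g$ rescales a Lax form and has two--dimensional orbits, then $g$ is conformal to a metric of class (0) or (V).
\end{prop}
\begin{proof}
The flat metric is in class (0), so we may apply Lemma \ref{lemma_two}. There is then an abelian ideal in $\ker\chi$ spanned by $K_1=\p/\p z^1$ and $K_2=\p/\p z^2$; it is $[\g,\g]$ if $\tau\neq0$. Choose $\lambda$, the frame and $\mu$ to be invariant under this ideal, with $E_1=e^1K_1+e^2K_2$ tangent to the orbits. The projection of (\ref{lax}) to the space of orbits is $f_1V_2+(\dv l_1)E_2=0$. Hence
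\[
f_1=\dv l_1=0,\qquad [l_1,l_2]=(\dv l_2)\,l_1,
\]
and $w=e^2/e^1$ is annihilated by $l_1$ and $l_2$. If $V_1$ has constant direction in the basis $K_1,K_2$, then we may take it parallel to $K_2$. In this case $w$ is affine, and Lemma \ref{rescale} applies.

Otherwise $V_1$ is proportional to $K_1+tK_2$, where $dt\ne0$. After a rescaling of $l_1$ and an affine change of $\lambda$,
\[
l_1=K_2+\lambda(K_1+tK_2),\qquad w=t+\lambda^{-1}.
\]
Now $l_2w=0$ gives $f_2=\lambda^2E_2(t)$. As $\deg f_2\le2$ we have $V_2(t)=0$, and we normalise $U_2(t)=1$. Then $[l_1,l_2]=-\lambda l_1$, and (\ref{lax}) becomes $\dv U_2=0$, $\dv V_2=-3$. So there are coordinates $(t,x)$ on the space of orbits such that $\mu=dt\wedge dx\wedge dz^1\wedge dz^2$ and
\[
l_2=\p_t+\lambda(H(t)-3x)\p_x+\lambda^2\p_\lambda+Z,
\]
where $Z$ is tangent to the orbits. The vector $K_3$ preserves $t$ and $w$, and hence $\lambda$. Therefore $[E_2,K_3]$ lies in the $\alpha$--plane. It is also tangent to the orbits, so $[E_2,K_3]=\zeta E_1$ with $\zeta$ independent of $\lambda$.

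If $\tau\ne0$, we can choose $K_3$ and the origin of the $z^i$ so that $K_3=z^1K_1+z^2K_2$. Then $Z=\zeta E_1$ can be removed from $l_2$, and the result is (V). Conversely the fields $l_1,l_2$ with $Z=0$ satisfy (\ref{lax}) for every $H$.

If $\tau=0$, then $F_1,F_2$ depend only on $(t,x)$, and $E_2F_1=\zeta\lambda$, $E_2F_2=\zeta(1+\lambda t)$. It follows that $F_1=F_1(x)$, that $F_2-tF_1$ is a function $F(t)$, and that $(H-3x)F_1'=F_1+\dot F$. Differentiation in $x$ gives $(H-3x)F_1''=4F_1'\neq0$, so $H$ is constant. Then $\lambda(H-3x)^{1/3}$ is an affine twistor function, and Lemma \ref{rescale} applies.
\end{proof}

\section{Cohomogeneity one}\label{sec_coh}
\begin{prop}\label{prop_three}
If $\g$ rescales a Lax form and has three--dimensional orbits, then $g$ is conformal to a metric of class (0) or of one of the families (I)--(IV). Conversely, each of these four families admits a Lax form.
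\end{prop}

The proof occupies \S\ref{transverse} and \S\ref{tangent}. Locally $\X=\R\times G$, where $G$ acts by left translations and $t\in\R$ labels the orbits. The identification depends on the choice of the slice $\R\times\{e\}$, and any invariant vector field $T$ with $T(t)=1$ becomes $\p_t$ for a suitable slice. A change of slice acts on $\g$--valued functions of $t$ by inner automorphisms, so it does not affect the values of characters.

Choose $\lambda$ and the frame to be invariant. The $f_i$ then depend only on $(t,\lambda)$, and $G$ multiplies $\mu$ by constants. Up to a function of $t$, which we always absorb into whichever $l_i$ has not been normalised,
\[
\mu=e^{\phi_\delta}\,dt\wedge\mathrm{vol}.
\]
Here $\mathrm{vol}$ is a right--invariant volume form on $G$, and $\delta$ is a character. Thus $\dv\p_t=0$, and $\dv Y=\delta(Y)$ for $Y\in\g$. By Lemma \ref{rescale}, we are in class (0) whenever there is a non--constant affine twistor function which depends only on $t$, $\lambda$ and one function $\phi_\tau$.

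\subsection{Orbits transverse to $\D$}\label{transverse}
Combine $l_1,l_2$ so that $V_1(t)=1$ and $V_2(t)=0$, and put $h=-U_2(t)$. The orbits are null if and only if $h=0$. We make $U_1(t)=0$ by adding a multiple of $l_2$ to $l_1$ if $h\ne0$, and by shifting $\lambda$ if $h=0$. The vanishing of the $\lambda^2$ term in $l_1(\alpha(t)\lambda)$ is a linear ODE for $\alpha$, so a rescaling of $\lambda$ gives $\deg f_1\le1$. Thus
\[
l_1=Q+\lambda\p_t+a\p_\lambda,\qquad l_2=R-h\p_t+\lambda P+b\p_\lambda,\qquad a=(m-\delta(Q))\lambda-c,
\]
where $m=\dv l_1$ and $c$ are functions of $t$, and $P,Q,R$ form a basis of $\g$. Put
\[
k=\tfrac12\delta(R),\qquad\kappa=\tfrac13\delta(P).
\]
The $\p_t$ component of (\ref{lax}) is $\p_\lambda(\lambda b)=-mh-2k\lambda-3\kappa\lambda^2$. Hence
\[
b=-mh-k\lambda-\kappa\lambda^2,\qquad \dv l_2=k+\kappa\lambda-\dot h.
\]
The coefficients of $\lambda^2,\lambda,1$ in the $\g$ component, and the $\p_\lambda$ component at $\lambda=0$, show that (\ref{lax}) is now equivalent to
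\begin{equation}\label{master}
\begin{aligned}
\dot P&=0,&\qquad \dot R&=[P,Q]+(\delta(Q)-2m)P+\kappa Q,\\
\tfrac{d}{dt}(hQ)&=[R,Q]+cP-mR+kQ,& \tfrac{d}{dt}(hc)&=2kc-mh\,\delta(Q).
\end{aligned}
\end{equation}

\subsubsection{Non--null orbits}
If $h\ne0$, then the origin of $\lambda$ has not been fixed. The direction of $l_2$ does not depend on any choices, and it projects to $-h\p_t+b\p_\lambda$ on the $(t,\lambda)$ plane. Take an integral curve of this field as $\lambda=0$, so that $m=0$.

The vector $hl_1+\lambda l_2$ spans the kernel of $dt$ in the span of $l_1,l_2$. So the zeros of its $\p_\lambda$ component $ha+\lambda b$ do not depend on any choices either. If $\kappa\ne0$ this component is a real cubic in $\lambda$, and we let the integral curve pass through one of its zeros at some $t=t_0$. Then $c(t_0)=0$.

Replacing $t$ by $\tilde t(t)$ leaves $l_2$ unchanged, and replaces $\dot h$ by $\dot h+h\,\tilde t''/\tilde t'$. We can therefore achieve $\dot h=k$. The last equation in (\ref{master}) then gives $c=\epsilon h$, where $\epsilon$ is a constant with $\epsilon\kappa=0$, and the other equations become (\ref{sysI}). Conversely, a solution of (\ref{sysI}) solves (\ref{master}) with $m=0$ and $c=\epsilon h$.

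\subsubsection{Null orbits}
Let $h=0$. The last equation in (\ref{master}), and $\delta$ applied to the two preceding ones, give
\begin{equation}\label{constraints}
kc=0,\qquad 3\kappa c=k(2m-\delta(Q)),\qquad \dot k=\kappa(2\delta(Q)-3m).
\end{equation}
We are still free to add a multiple of $l_2$ to $l_1$ before normalising. There are three cases.

\begin{itemize}
\item Exactly one of $k,\kappa$ vanishes. Then $c=0$. If $\kappa=0$, then $m=\frac12\delta(Q)$ and $\lambda e^{\phi_\delta/2}$ is a twistor function. If $k=0$, then $m=\frac23\delta(Q)$ and $\lambda e^{\phi_\delta/3}$ is one. We are in class (0).

\item $k\kappa\ne0$. Then $\g$ is solvable, as $\delta\neq0$. Use the remaining freedom to make $\delta(Q)=0$. By (\ref{constraints}) we have $m=c=0$, and (\ref{master}) becomes
\[
\dot P=0,\qquad [R,Q]=-kQ,\qquad \dot R=[P,Q]+\kappa Q.
\]
By Lemma \ref{weights}, $Q\in\g_\rho\cap\ker\delta$ and $\rho(R)=-k$. Writing $Q=\dot\gamma$ and integrating gives (III). Conversely, (III) solves these equations.

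\item $k=\kappa=0$. Then $b=0$, $P=P_0$ is constant, and (\ref{master}) becomes
\begin{equation}\label{nullsys}
\dot R=[P,Q]+(\delta(Q)-2m)P,\qquad [R,Q]=mR-cP.
\end{equation}
Replace $l_1$ by $\beta(t)(l_1+\dot\psi(t)\,l_2)$, and adjust $t$ and the slice. This replaces $Q$ by $\beta e^{\psi\ad P}(Q+\dot\psi R)$. Put $Q_0=Q(t_0)$. Since $Q,R$ form a basis modulo $P$, the condition
\[
\beta(Q+\dot\psi R)\equiv e^{-\psi\ad P}Q_0\pmod P
\]
determines $\beta$ and gives an ODE for $\psi$, which we solve with $\psi(t_0)=0$. Thus we may take $Q=Q_0+\eta P_0$. The first equation in (\ref{nullsys}) now says that $R=R_0+t[P_0,Q_0]+\xi P_0$ with $2m=\delta(Q_0)-\dot\xi$. The second is equivalent to (\ref{sysII}) together with a definition of $c$. This is (II).
\end{itemize}

\subsection{Orbits tangent to $\D$}\label{tangent}
Now $V_1(t)=V_2(t)=0$, and we can take
\[
l_1=R+\lambda P+a\p_\lambda,\qquad l_2=\p_t+\lambda Q+j(t)\lambda^2\p_\lambda .
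\]
The lower order terms of $f_2$ have been removed by an affine change of $\lambda$. We are free to add a multiple of $l_1$ to $l_2$ before making this normalisation. The $\p_t$ component of (\ref{lax}) is $\dv l_1=0$, so
\[
a=c-\delta(R)\lambda-\tfrac12\delta(P)\lambda^2 .
\]
We have $\dv l_2=n\lambda$, where $n=\delta(Q)+2j$, and the rest of (\ref{lax}) is equivalent to
\begin{equation}\label{master2}
\begin{aligned}
\dot R&=cQ,&\qquad \dot P&=[R,Q]-\delta(R)Q-nR,\\
\dot c&=0,& [P,Q]&=\tfrac12\delta(P)Q+(n+j)P.
\end{aligned}
\end{equation}
The $\p_t$ and $\p_\lambda$ components of (\ref{lax}) also show that $l_1$ and $l_2$ annihilate $ae^{\phi_\delta}$. There are four cases.

\begin{itemize}
\item $\delta(P)\ne0$. Then $\deg a=2$, so we can arrange that $j=0$. Applying $\delta$ to the equation for $[P,Q]$ gives $n=\delta(Q)=0$. By Lemma \ref{weights}, $Q\in\g_\rho\cap\ker\delta$ and $2\rho(P)=\delta(P)$. What remains is $\dot R=cQ$ and $\dot P=(\rho-\delta)(R)\,Q$, where both coefficients are constant. This is (IV) with $\epsilon=c$. Conversely, (IV) solves (\ref{master2}) with $j=n=0$.

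\item $\delta(P)=0\ne\delta(R)$. Then $ae^{\phi_\delta}$ is a non--constant affine twistor function, and we are in class (0).

\item $\delta(P)=\delta(R)=j=0$. If $c=0$, then $\lambda$ is a twistor function. If $c\ne0$, then $\dot R=cQ$ gives $\delta=0$. Hence $[P,Q]=0$, and $\g$ is solvable. Let $\tau$ be a character with kernel $\ab$. If $\tau(P)=0$, then $\lambda\tau(R)-c\phi_\tau$ is a twistor function. If $\tau(P)\neq0$, we can arrange that $\tau(Q)=0$ while keeping $j=0$. Then $Q$ commutes with $\ab$ and with $P$, so it is central. This is (IV) with $\rho=\delta=0$.

\item $\delta(P)=\delta(R)=0\ne j$. Reparametrise $t$ so that $j=1$.

If $\g$ is simple, then $n=2$ and $[P,Q]=3P$. So $\ip PP=\ip PQ=0$ and $0=\ip{P}{\dot P}=-5\ip PR$. This forces $P=0$, which is impossible.

If $\g$ is solvable, we claim that there is a character $\tau$ such that $\tau(P)=\tau(R)=0$ and $\tau(Q)$ is a non--zero constant. If $n=0$ or $n=-1$, take $\tau=\delta$. Otherwise Lemma \ref{weights} gives $P\in\g_\rho$ with $\rho(P)=0$ and $\rho(Q)=-n-1$. Then $0=\rho(\dot P)=-n\rho(R)$, and $\tau=\rho+\delta$ has $\tau(Q)=-3$. This proves the claim. Now $\dot R=cQ$ gives $c=0$, so $\lambda\exp(-\phi_\tau/\tau(Q))$ is a twistor function, and we are in class (0).
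\end{itemize}
This proves Proposition \ref{prop_three}.\qed

\medskip
Note that a simple $\g$ does not occur in \S\ref{tangent}: it has $\delta=0$, the case $j\ne0$ has been excluded, and $j=0$ would give $[P,Q]=0$.

\subsection{Ricci--flat metrics}
\begin{prop}\label{prop_flat}
Let $\g$ act conformally on a hyper--K\"ahler metric. Then either $\g$ rescales a Lax form, or the metric is conformal to one of class (0) or (VI).
\end{prop}
\begin{proof}
If $\mathcal L_Kg=2\psi g$, then Ricci--flatness gives $\nabla d\psi=0$ (compare \cite{Brinkmann}). A parallel vector field is a tri--holomorphic Killing vector, so we may assume that $\g$ acts by homotheties. Its action on the parallel self--dual two--forms is a homomorphism $\g\to\R\oplus\mathfrak{sl}(2,\R)$. If this has a kernel, then we are in class (0). Otherwise the image is either $\mathfrak{sl}(2,\R)$, or the sum of $\R$ and a Borel subalgebra. In the second case $\g$ preserves the line of a null parallel two--form, and rescales the corresponding Lax form $d\lambda\wedge\Sigma$.

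So let $\g=\mathfrak{sl}(2,\R)$ act on the parallel forms by the adjoint representation. By Lemma \ref{lemma_two} we may assume that the orbits are three--dimensional. The parallel forms are the components of $\mathrm{Ad}_x\Phi$, where $x\in G$ and $\Phi$ is an invariant $\g$--valued two--form on $\R\times G$. Define $M(t),T(t)\in\mathrm{End}(\g)$ by
\[
\Phi(Y,Z)=M[Y,Z],\qquad \Phi(\p_t,Y)=TY.
\]
The forms are closed if and only if $d\Phi+[\sigma,\Phi]=0$. Along the orbits this says that $\tr(M^*\ad Y)=0$ for all $Y$, so $M=M^*$. On $(\p_t,Y,Z)$ it says that $(\dot M+T)[Y,Z]=[TY,Z]+[Y,TZ]$. Moreover $\ip{\Phi}{Y}\wedge\ip{\Phi}{Z}$ is $\ip YZ$ times a volume form. By (\ref{cross}) these two conditions are
\begin{equation}\label{MT}
\dot M=\tr T-T-T^*,\qquad TM+MT^*=2s,
\end{equation}
where $s(t)\ne0$ is a scalar.

Suppose that $\det M=0$, and let $Y\in\ker M$. Then $MT^*Y=2sY$, so $\ker M\subset\mathrm{im}\,M=(\ker M)^\perp$. Thus $\ker M$ is a null line, spanned by some $Y(t)$. Differentiating $MY=0$ gives $\ip{Y}{\dot MY}=0$, so $T^*Y\in Y^\perp=\mathrm{im}\,M$. Hence $M$ has a Jordan chain of length three with eigenvalue zero, and is nilpotent. But (\ref{MT}) then gives $\frac{d}{dt}\tr M^2=-12s\ne0$, a contradiction.

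So $M$ is invertible. Replacing $\p_t$ by $\p_t+Y$ adds the arbitrary skew endomorphism $M(\ad Y)M$ to $TM$. We may therefore take $TM=s$, and reparametrise $t$ so that $T=\adj M$. Then (\ref{MT}) is equivalent to (\ref{DH}), and
\[
\Phi=\det M\,\big(dt\wedge e+\tfrac12[e,e]\big),\qquad e=M^{-1}\sigma .
\]
These are the self--dual two--forms of (VI). The same computation shows that (VI) is hyper--K\"ahler whenever (\ref{DH}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Choose a three--dimensional algebra $\g$ of conformal Killing vectors. If some open set is conformally Ricci--flat, apply Proposition \ref{prop_flat} to the Ricci--flat metric there. If not, apply Lemma \ref{rescale}. Either we are done, or $\g$ rescales a Lax form, and Proposition \ref{prop_two} or \ref{prop_three} applies.

Conversely, (I)--(V) admit Lax forms, so they are conformal to ASD null--K\"ahler metrics by Proposition \ref{prop_lax}, and (VI) is hyper--K\"ahler. The three symmetries are the left translations of $G$ or, for (V), the translations and the dilation of $(z^1,z^2)$.
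\end{proof}

\section{Painlev\'e and hypergeometric equations}\label{sec_int}
\begin{proof}[Proof of Theorem \ref{theorem2}]
Put $R_t=R_0+t[P_0,Q_0]$. Equation (\ref{sysII}) reads
\[
2[R_t,Q_0]+2\xi[P_0,Q_0]+2\eta[R_t,P_0]\equiv(\delta(Q_0)-\dot\xi)R_t\pmod{P_0}.
\]
Expand it in the basis $Q_0,R_t$ of $\g/\R P_0$. The first component is an affine relation between $\xi$ and $\eta$, and the second expresses $\dot\xi$ as an affine function of $\xi$ and $\eta$. All coefficients are rational in $t$. If the relation involves $\eta$, or is empty, we are left with a first order linear ODE for $\xi$. Otherwise it determines $\xi$, and no integration is needed.

\smallskip
\emph{Solvable algebras.} Applying a character $\tau$ to (\ref{sysI}) gives
\begin{equation}\label{characters}
\tfrac{d}{dt}\tau(Q)=\epsilon\,\tau(P),\qquad \tfrac{d}{dt}\tau(R)=\delta(Q)\tau(P)+\tfrac13\delta(P)\tau(Q).
\end{equation}
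Since $\epsilon\,\delta(P)=0$, it follows that $\delta(Q)$ is constant, and that $\tau(Q)$ and $\tau(R)$ are polynomials in $t$ of degree at most one. So $h$ is a polynomial of degree at most two. If $\deg h=2$, then $\delta(P)\neq0$, so $\epsilon=0$ and $\tau(Q)$ is constant.

This determines $Q$ and $R$ modulo $\ab$. Their components in $\ab$ satisfy an inhomogeneous linear system. Triangularise the action of $\g$ on $\ab\otimes\C$, and let $\rho$ be one of the two complex characters on the diagonal. The linear system becomes block triangular, with diagonal blocks
\[
\dot x=(\rho+\tfrac13\delta)(P)\,y,\qquad h\dot y=\rho(R)y-\rho(Q)x.
\]
By variation of constants it is enough to solve these blocks. If $(\rho+\frac13\delta)(P)=0$, this is done by quadratures. Otherwise
\begin{equation}\label{hyper}
h\,\ddot x-\rho(R)\,\dot x+(\rho+\tfrac13\delta)(P)\,\rho(Q)\,x=0 .
\end{equation}
If $h$ has two distinct roots, then an affine change of $t$ makes this the Gauss equation. If $\deg h\le1$, then all its coefficients have degree at most one. The same is true when $h$ has a double root $t_0$, after the substitution $t-t_0=1/s$, $x=s^n\tilde x$, where $n$ is an exponent at $s=0$. A second order equation with such coefficients reduces to the confluent hypergeometric equation or to an elementary one \cite[\S6.2]{Erdelyi}.

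Now take $\g=\mathfrak{aff}(1)\oplus\R$, and let $\rho$ be its character on $[\g,\g]$. The characters form a two--dimensional space, so the initial values of $\rho\ne0$ and $\delta$ on the basis $(P,R,Q)$ can be prescribed freely. The following solutions of (\ref{characters}), in which $a,b,c$ are real parameters, turn (\ref{hyper}) into the five classical equations.
\[
\begin{array}{l|c|c|c|c}
 &h&\epsilon&\delta(P),\ \delta(R),\ \delta(Q)&\rho(P),\ \rho(R),\ \rho(Q)\\ \hline
\mbox{Gauss}&t(t-1)&0&3,\ \ 4t-2,\ \ 1&-a-1,\ \ c-(a+b+1)t,\ \ -b\\
\mbox{Kummer}&t&0&0,\ \ 2,\ \ 1&1,\ \ t-c,\ \ -a\\
\mbox{Bessel}&t&1&0,\ \ 2,\ \ 0&1,\ \ -c,\ \ t\\
\mbox{Hermite}&1&0&0,\ \ 0,\ \ 1&1,\ \ t,\ \ a\\
\mbox{Airy}&1&-1&0,\ \ 0,\ \ 0&1,\ \ 0,\ \ -t
\end{array}
\]

\smallskip
\emph{Simple algebras.} Here $\delta=0$ and $h$ is constant. After constant rescalings of $t,P,Q,R$ we have $h=1$, $\epsilon\in\{0,1\}$ and
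\begin{equation}\label{simple}
\dot P=0,\qquad\dot R=[P,Q],\qquad\dot Q=[R,Q]+\epsilon P.
\end{equation}
For $\epsilon=1$ this is, up to scale, the system of \cite{D22}. To treat all real forms at once we work with invariants, in the spirit of the $\sigma$--forms of \cite{JM}. Put
\[
\begin{gathered}
p=\ip PP,\qquad r=\ip PR,\qquad z=\ip PQ,\\
y=-\tfrac12\ip RR,\qquad s=\ip RQ,\qquad q=\ip QQ .
\end{gathered}
\]
By (\ref{simple}), $p$ and $r$ are constant, $\dot y=\ip P{[R,Q]}\ne0$, and
\[
z=y+\epsilon pt+c_1,\qquad s=\epsilon rt+c_2,\qquad\dot q=2\epsilon z
\]
for constants $c_1,c_2$. The identities (\ref{cross}) give
\begin{equation}\label{gram}
\ddot y=pq-z^2-2yz-rs,\qquad \dot y^2=(2py+r^2)q+ps^2-2rsz-2yz^2 .
\end{equation}

The function $y$ gives the Gram matrix of $(P,R,Q)$ after at most one quadrature. Together with $\dot y$ this determines the basis up to an automorphism which fixes $P$, and so, by continuity, up to $e^{\psi(t)\ad P}$. The equation for $\dot R$ then determines $\dot\psi$. Conversely, initial data which satisfy (\ref{gram}) with $\dot y\ne0$ give a Gram matrix of determinant $-\dot y^2<0$. This is realised by a basis of $\mathfrak{sl}(2,\R)$ or $\mathfrak{su}(2)$, of either orientation. It remains to find $y$.

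If $\epsilon=0$, then $\dot y^2$ is a cubic in $y$ with constant coefficients. Let $\epsilon=1$.
\begin{itemize}
\item Suppose that $p\ne0$. A constant shift of $\lambda$ acts on solutions of (\ref{simple}) by
\[
(P,R,Q)\mapsto e^{\beta t\ad P}(P,\ R+2\beta P,\ Q+\beta R+\beta^2P).
\]
Using this and a translation of $t$, set $r=c_1=0$. Eliminating $q$ from (\ref{gram}) gives $2y\ddot y=\dot y^2-4y^2(y+pt)-pc_2^2$. Put $x=(2p)^{1/3}t$, $y=-(2p)^{2/3}W(x)$ and $\vartheta^2=c_2^2/(4p)$. Then
\[
2WW''=(W')^2+4W^3-2xW^2-\vartheta^2 .
\]
The substitution $Y=(W'-\vartheta)/(2W)$, with inverse $W=Y'+Y^2+x/2$, turns this into the Painlev\'e II equation
\[
Y''=2Y^3+xY+\vartheta-\tfrac12 .
\]
\item Suppose that $p=0\ne r$. Then $\ddot y=-(y+c_1)(3y+c_1)-r(rt+c_2)$. Put $\beta^5=r^2/2$ and $y=-2\beta^2Y(x)-\frac23c_1$, where $x-\beta t$ is a suitable constant. This gives the Painlev\'e I equation $Y''=6Y^2+x$.
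\item If $p=r=0$, then $\dot y^2=-2y(y+c_1)^2$, which is elementary.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
If the metric is not Ricci--flat, then $dA\neq0$ in (\ref{structure}). The parallel self--dual two--forms are then the constant multiples of $\Omega$. The simple algebra $\g$ acts trivially on this line, so it preserves $N$. In an invariant frame, Proposition \ref{prop_lax} gives an invariant Lax form with $\deg f_i\le1$.

By the note at the end of \S\ref{tangent}, the orbits are transverse to $\D$. The normalisations in \S\ref{transverse} now need no rescaling of $\lambda$, so they do not change $\Delta g$. Since $\mu=dt\wedge\mathrm{vol}$, the metric is a constant multiple of (\ref{isometric}). If the orbits are non--null we obtain (\ref{simple}), and $\epsilon=0$ would give $f_i=0$ and a Ricci--flat metric.

If the orbits are null, we have (\ref{nullsys}) with $\delta=0$. Suppose that $[P,R]$ lies in the span of $P$ and $R$. Then so does $[R,\g]=R^\perp$, and therefore $\ip RR=\ip RP=0$. This gives $0=\ip R{\dot R}=\ip R{[P,Q]}$, which is impossible. Hence $P,R,[P,R]$ form a basis. By (\ref{cross}) and the second equation in (\ref{nullsys}), $Q$ has no $P$ component in this basis. Adding a multiple of $l_2$ to $l_1$, and reparametrising $t$, we arrange that $Q=[P,R]$. Then (\ref{nullsys}) is equivalent to
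\[
m=\ip PR,\qquad c=\ip RR,\qquad\dot R=\ip PPR-3mP,
\]
which is (\ref{nullsimple}). In both cases $\deg f_i\leq1$, so the converse follows from Proposition \ref{prop_lax}.

Now suppose that one of these metrics is conformally Ricci--flat on an open set. A hyper--K\"ahler metric has a Lax form for each parallel family of $\alpha$--planes, so Lemma \ref{compare} gives a non--constant affine twistor function. The equations $l_iw=0$ for $(w_0,w_1)$ are the twistor equation, whose solutions form a space of dimension at most four \cite[Ch.~6]{PR}. This space is a $\g$--module which contains the constants. By complete reducibility there is a twistor function $x\cdot\Psi(t,\lambda)$, where $x\in G$, with values in a complex irreducible representation of dimension at most three. Here $\Psi=\Psi_0+\lambda\Psi_1$ and $\Psi_1\ne0$.

For (\ref{simple}) with $\epsilon=1$, applying $l_1+\lambda l_2$ gives $(Q+\lambda R+\lambda^2P)\Psi=\Psi_1$. This excludes dimension one, and implies that $P\Psi_1=0$ and $P\Psi_0+R\Psi_1=0$. In dimension two, $P$ is then nilpotent and $R$ preserves its kernel, so $p=r=0$. In the adjoint representation, $\Psi_1=\beta P$ and $\Psi_0\equiv\beta R$ modulo $P$, and $\ip{\Psi}{\Psi_1}=0$ again gives $p=r=0$. So the Painlev\'e cases are excluded.

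For (\ref{nullsimple}), applying $l_2$ gives $(R+\lambda P)\Psi=0$. In dimension one, applying $l_1$ at $\lambda=0$ gives $c=0$, and then $m=0$ because $\dot c=2\ip PPc-6m^2$. In dimension two, $R+\lambda P$ is nilpotent for all $\lambda$, so $m=0$. In the adjoint representation, $\Psi=\beta(t)(R+\lambda P)$, and (\ref{nullsys}) reduces the $l_1$ equation to $\lambda\dot\beta-m\beta=0$. Thus $m=0$ in every case. Conversely, if $m=0$, then $\beta=1$ provides non--constant affine twistor functions.
\end{proof}

\subsection{Example}\label{example}
Let $[L_1,L_2]=L_2$, $[L_1,L_3]=-L_3$, $[L_2,L_3]=2L_1$, and let $\sigma^1,\sigma^2,\sigma^3$ be the dual one--forms on $SL(2,\R)$. Then $P=L_2$, $R=L_3-6tL_2$, $Q=2L_1$ solve (\ref{nullsimple}) with $\ip PR=2$. This gives the invariant ASD null--K\"ahler structure
\[
g=\tfrac12\sigma^1\odot(\sigma^2+6t\,\sigma^3)-\sigma^3\odot dt,\qquad\Omega=\tfrac12\sigma^1\wedge\sigma^3,
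\]
which is nowhere conformally Ricci--flat. Equations (\ref{structure}) can be checked directly with
\[
\Sigma=\big(dt-\tfrac12\lambda\sigma^1\big)\wedge\big(\sigma^2+(6t-\lambda)\sigma^3\big),\qquad A=-12t\,\sigma^1-2dt.
\]
The curvature invariant $*(dA\wedge dA)$ is a non--zero constant multiple of $t$, and $dt$ is null. So any three--dimensional orbit of any group which preserves $(g,N)$ is null. This metric therefore belongs to none of the families in \cite[Theorem 1.2]{D22}.

\bigskip\noindent{\bf Remarks}

\subsection{} The Painlev\'e II metrics with $\ip PP<0$ include all the $SU(2)$ invariant metrics of Theorem \ref{theorem3} which are not Ricci--flat. For them $W$ is real, while the parameter $\vartheta-\frac12$ lies on the line $-\frac12+i\R$.

\subsection{} In family (I), the vector field $hl_1+\lambda l_2$ is the linear operator of the isomonodromic problem of \cite{MMW, Hitchin, Calderbank}. Its singular points are $\lambda=\infty$ and the zeros of
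\[
\epsilon h^2+h\,\delta(Q)\lambda+\tfrac12\delta(R)\lambda^2+\tfrac13\delta(P)\lambda^3 .
\]
The quadruple point at infinity considered in \cite{CD, D22} is the case $\delta=0\neq\epsilon$. For solvable groups the null--K\"ahler condition does not force the singular points to coincide: in the Gauss case this polynomial is $\lambda(\lambda+t)(\lambda+t-1)$.

\subsection{} Suppose that a solvable $\g$ acts with non--null three--dimensional orbits, and preserves both $g$ and $N$. Then $\mu$ is invariant, so $\delta=-\tr\ad$, and $\deg f_2\le1$ gives $\delta(P)=0$. If $\g$ is not unimodular, then $P\in\ab$, and the system is solved by quadratures. If it is unimodular, then $h$ and $\rho(R)$ are constant in (\ref{hyper}). The only special functions which remain are those of Airy, and they require $\g$ to be the algebra of motions of the Euclidean or the Minkowski plane.

\end{document}
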